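# Statistical Mechanical Theory of Entropy Oscillations in a Closed Interacting Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the generalized Gibbs entropy of a closed universe of $N\ge2$ bodies with analytic pair interactions, without assuming ergodicity, a kinetic limit or a partition of phase space. We prove that a nondegenerate interaction confines every proper reduced distribution function to a compact subset of $L^1$ for all times. As a consequence, the entropy of every ensemble is the sum of an explicit almost periodic function and a remainder that vanishes in time average. In a periodic box the nondegeneracy condition is both necessary and sufficient. We then exhibit universes whose entropy converges and never recurs, and a self-gravitating universe whose entropy is exactly periodic.

**Keywords:** nonequilibrium statistical mechanics, BBGKY hierarchy, irreversibility, oscillating universe

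## 1 Introduction

Whether a closed universe runs through cycles or settles down is one of the oldest questions of cosmology. It arises already for an isolated system of $N$ classical bodies, where Poincaré recurrence suggests one answer and thermodynamics the other.

Pérez-Madrid and Santamaría-Holek [1], building on [2], posed the question for an entropy $S$ formed from all the reduced distribution functions. They argued that $S$ must oscillate because the Liouville operator is Hermitian. They then modelled $S$ as a free oscillator and proposed to measure time by its production. However, a Hermitian operator may have continuous spectrum, and the oscillator equation was assumed rather than derived. What, then, does $S$ do at long times?

For quantum systems with discrete spectrum, almost periodicity has long been known [3]. The classical results concern weak convergence. Koopman and von Neumann described the decay of correlations caused by continuous spectrum [4]. Kozlov and Treschev obtained weak limits for classes of non-ergodic systems [5], as did Thomine [6]. Such limits control entropies built from cells or from finitely many observables [7,8]. They give only an inequality for $S$, because a reduced distribution may itself develop ever finer filaments, as it does in an ideal gas. Recently, Ding and Cates have obtained a second law for the entropy of a marginal of a finite system, assuming that its dynamics is autonomous [9].

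Here we prove that interactions prevent this filamentation, even when only one of the $N$ bodies is integrated out. This yields the asymptotic form of $S(t)$ for every ensemble of finite entropy: the oscillation proposed in [1] survives precisely as the contribution of the point spectrum. To our knowledge, neither the compactness theorem nor this asymptotic law has been obtained before. We also show that the claim of [1] is false as a general statement.

To fix notation, let $x=(x_1,\dots,x_N)$, with $x_j=(\mathbf q_j,\mathbf p_j)$, be a point of the phase space $\Gamma$, whose dimension is $\ell=6N$. Let $X$ be the Hamiltonian vector field and $\Phi_t$ its flow. The Liouville equation and its solution are

$$i\,\partial_tF=LF,\qquad L=-iX,\qquad F(t)=U_tF(0)=F(0)\circ\Phi_{-t}.\tag{1}$$

Section 2 establishes the compactness of the reduced distributions. Section 3 transfers it to the entropy. Section 4 derives the asymptotic law and applies it to three kinds of universe, and Section 5 contains our conclusions.

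## 2 Generalized Liouville equation

We take $N\ge2$, arbitrary masses $m_j>0$ and couplings $c_{jk}>0$, and

$$H=\sum_{j}\left(\frac{\mathbf p_j^2}{2m_j}+m_jW(\mathbf q_j)\right)+\sum_{j<k}c_{jk}\,\phi(\mathbf q_j-\mathbf q_k).\tag{2}$$

Space is either the torus $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ with $W=0$, or $\mathbb R^3$ with $W$ growing at least linearly. The potential $\phi$ is even and bounded below. Both $W$ and $\phi$ are real analytic away from the origin. At the origin $W$ is $C^2$, and $\phi$ either is $C^2$ or tends to $+\infty$.

The sets $\{H\le E\}$ are then compact, so the flow on $\Gamma=\{H<\infty\}$ is complete and $C^1$. Let $\Gamma^\circ$ be the open set where $H$ is analytic. It is connected and has full measure, since its complement lies in finitely many submanifolds of codimension three.

Write $\phi''$ for the Hessian matrix. We call $\phi$ *nondegenerate* if there are $\mathbf r\ne0$ and $\mathbf w$ such that the function

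$$t\mapsto\phi''(\mathbf r+t\mathbf w)(\mathbf a+t\mathbf b)\tag{3}$$

is a polynomial near $t=0$ only when $\mathbf a=\mathbf b=0$. This holds in the following cases.

(a) On $\mathbb R^3$, suppose that $|\mathbf q|\,\phi''(\mathbf q)\to0$ at infinity and that $\phi''(\mathbf r)$ is invertible for some $\mathbf r\ne0$. With $\mathbf w=\mathbf r$, a polynomial of the form (3) tends to zero, so it vanishes and $\mathbf a=\mathbf b=0$. This covers softened gravity, repulsive Coulomb and Yukawa forces, and the Lennard-Jones potential.

(b) Let $\phi=|\mathbf q|^\kappa$, where $\kappa>2$ is not an even integer. The Hessian is invertible away from the origin. For orthonormal $\mathbf r,\mathbf w$ and $(\mathbf a,\mathbf b)\neq0$, the function (3) is a nonzero polynomial times $(1+t^2)^{\kappa/2-2}$, and this factor is not rational.

(c) On $\mathbb T^3$, the potential is nondegenerate if and only if there is no direction along which it is constant. Necessity is clear. For sufficiency, choose a line missing the origin, with the components of $\mathbf w$ rationally independent. If (3) equals a polynomial $\mathbf P(t)$ near zero, it does so for all $t$. For any $\mathbf q\neq0$ there are $t_k\to\infty$ with $\mathbf r+t_k\mathbf w\to\mathbf q$, and then $\mathbf P(t_k)/t_k\to\phi''(\mathbf q)\mathbf b$. Hence $\nabla(\mathbf b\cdot\nabla\phi)$ is constant, and integration along coordinate circles shows that it vanishes. Thus $\mathbf b\cdot\nabla\phi$ is constant, and it is zero because $\phi$ is bounded below. This gives $\mathbf b=0$. The same argument applied to $\mathbf P(t_k)$ gives $\mathbf a=0$.

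Nondegeneracy is assumed from now on unless stated otherwise.

Let $d\mu=F_{eq}\,dx$ be the Gibbs probability measure, $F_{eq}\propto e^{-\beta H}$, and write $F(0)=hF_{eq}$. We denote the norm of $L^1(\mu)$ by $\|\cdot\|_1$, and the conditional expectation given $x_1,\dots,x_n$ by $P_n$. The solution of the BBGKY hierarchy, which is the generalized Liouville equation of [1], is

$$f_n(t)=\int F(t)\,dx_{n+1}\cdots dx_N=f_{eq,n}\,P_nU_th.\tag{4}$$

Since $P_n=P_nP_{N-1}$ for $n<N$, it suffices to integrate out one body. We put $y=(x_1,\dots,x_{N-1})$ and $z=x_N$, with projections $\pi_y$ and $\pi_z$.

Our aim is an estimate of the velocity averaging type [10]. The usual hypothesis of such estimates fails here, since the velocities of the retained bodies do not depend on $z$. We replace it with a rank condition, related to those used to control particle systems through a few of their members [11,12].

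*The motion of one body detects every perturbation.* Use the velocities $\mathbf v_j$ as coordinates, let $\mathbf A_j(q)$ be the accelerations, and set

$$X_\epsilon=\sum_j\left(\mathbf v_j\cdot\partial_{\mathbf q_j}+\epsilon\,\mathbf A_j\cdot\partial_{\mathbf v_j}\right).$$

Consider the differentials of the components of $\mathbf q_N$, $\mathbf v_N$ and $X_\epsilon^k\mathbf A_N$, $k\ge0$. At $\epsilon=0$ the last functions are the time derivatives of $\mathbf A_N(q+tv)$. A tangent vector $(\mathbf a_j,\mathbf b_j)_{j\le N}$ annihilated by all these differentials therefore has $\mathbf a_N=\mathbf b_N=0$ and, for small $t$,

$$\sum_{j<N}c_{jN}\,\phi''\big(\mathbf q_j-\mathbf q_N+t(\mathbf v_j-\mathbf v_N)\big)(\mathbf a_j+t\mathbf b_j)=0.\tag{5}$$

Choose $\mathbf v_N=0$, $\mathbf v_j=\lambda_j\mathbf w$ and $\mathbf q_j=\mathbf q_N+\mathbf r+s_j\mathbf w$. For small distinct $s_j$ and generic $\mathbf q_N$, this point lies in $\Gamma^\circ$. The $j$-th term of (5) is $f(\lambda_jt)$, where $f$ belongs to a six-dimensional space of analytic germs containing no nonzero polynomial.

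Let $\mathcal V$ be such a space and $\mathcal W$ any finite-dimensional space of analytic germs. Choose $M$ so that the Taylor coefficients of order at most $M$ determine an element of $\mathcal W$. Choose $M'$ so that those of order in $(M,M']$ determine an element of $\mathcal V$. Suppose that $f\in\mathcal V$, $\lambda\ge1$ and $g=f(\lambda\,\cdot)\in\mathcal W$. Comparing the norms of these two groups of coefficients gives

$$c\lambda^{M+1}\|f\|\le|g|_{(M,M']}\le C|g|_{[0,M]}\le C'\lambda^M\|f\|,$$

so $f=0$ when $\lambda$ is large. We can thus choose $\lambda_1,\dots,\lambda_{N-1}$ successively so that the terms of (5) lie in linearly independent spaces. Then (5) forces all $\mathbf a_j$ and $\mathbf b_j$ to vanish.

At this point, $\ell$ of the differentials are independent for $\epsilon=0$, and hence for small $\epsilon>0$. Now $X_\epsilon\mathbf q_N=\mathbf v_N$ and $X_\epsilon^{k+2}\mathbf q_N=\epsilon X_\epsilon^k\mathbf A_N$, while a rescaling of the velocities turns $X_\epsilon$ into $\sqrt\epsilon\,X$. So the differentials of the $X^k\mathbf q_N$ have rank $\ell$ at one point of $\Gamma^\circ$. By analyticity they have rank $\ell$ on a dense set, whose points we call *good*.

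At a good point $x$, no vector $\xi\ne0$ has $\pi_zD\Phi_t(x)\xi=0$ throughout an interval $0<t<\delta'$. The subspaces $\ker\pi_y$ and $\ker\pi_z$ are symplectic complements, and the flow is symplectic. Therefore, for every $\delta'>0$,

$$\text{the spaces }E_t=D\Phi_t(x)^{-1}\ker\pi_y,\quad 0<t<\delta',\quad\text{span }\mathbb R^\ell.\tag{6}$$

*Integration over that body removes fine structure.* Let $Q=Q_y\times Q_z$ be any small closed cube whose concentric enlargement $4Q$ lies in $\Gamma^\circ$. For a real function $u$ with $|u|\le1$, define the weak norm

$$[u]_Q=\inf\big\{\|g_0\|_\infty+\|\mathbf g\|_\infty:\ u=g_0+\operatorname{div}\mathbf g\ \text{ as distributions inside }4Q\big\}.\tag{7}$$

Fix a smooth real function $\chi$ supported in the interior of $Q$, and put

$$(R_tu)(y)=\int\chi(y,z)\,(U_tu)(y,z)\,dz,\qquad A=\int_0^\delta R_t^*R_t\,dt.\tag{8}$$

For small $\delta$, $A$ is a bounded nonnegative operator on $L^2(2Q,dx)$. We estimate a high power of it, a device borrowed from the theory of Radon transforms [13]. By Liouville's theorem,

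$$R_t^*R_tu(x)=\chi(\Phi_tx)\int\chi(\pi_y\Phi_tx,z)\,u(T_{t,z}x)\,dz,\qquad T_{t,z}x=\Phi_{-t}(\pi_y\Phi_tx,z).$$

Iterating $\ell$ times, with $\Psi=T_{t_\ell,z_\ell}\circ\cdots\circ T_{t_1,z_1}(x)$, we obtain

$$\langle A^\ell u,u\rangle=\int_B w\,u(x)\,u(\Psi)\,dx\,d^\ell t\,d^\ell z,\qquad B=2Q\times[0,\delta]^\ell\times Q_z^\ell.\tag{9}$$

The weight $w$ is smooth and vanishes near the boundary of $Q_z^\ell$. Each step moves $y$ by $O(\delta)$ and places $z$ within $O(\delta)$ of $Q_z$. We fix $\delta$ so small that all the trajectories involved stay in $3Q$. Then $\Psi$ is analytic on a connected neighbourhood of $B$.

Take a good point $x$ inside $Q$. By (6) there are arbitrarily small times $t_1,\dots,t_\ell$ whose spaces $E_{t_i}$ span $\mathbb R^\ell$. Starting from $x^0=x$, define

$$x^i=\Phi_{-t_i}\big(\Phi_{t_i}x^{i-1}+(0,\sigma_i)\big),\qquad\sigma_i\in\mathbb R^6.$$

Then $x^\ell$ is the value of $\Psi$ at $z_i=\pi_z\Phi_{t_i}x^{i-1}+\sigma_i$, and these $z_i$ lie in $Q_z$ for small $\sigma$. At $\sigma=0$ every step is the identity map, so $\partial x^\ell/\partial\sigma_i$ has range $E_{t_i}$. Consequently some $\ell\times\ell$ submatrix $\mathsf M$ of $\partial\Psi/\partial(z_1,\dots,z_\ell)$ has a determinant $J$ that is not identically zero.

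By the Weierstrass preparation theorem, $J$ is locally a nonvanishing factor times a monic polynomial in one suitable coordinate. Hence the part of $B$ where $|J|\le\varepsilon$ has volume at most $C\varepsilon^\gamma$, for some $\gamma>0$.

Insert in (9) a smooth cutoff $\zeta=\zeta(J/\varepsilon)$, equal to zero for $|J|\le\varepsilon/2$ and to one for $|J|\ge\varepsilon$, with $\varepsilon\le1$. The error is at most $C\varepsilon^\gamma$. In the remaining integral write $u(\Psi)=g_0(\Psi)+(\operatorname{div}\mathbf g)(\Psi)$. Let $\partial_b$ denote derivatives in the variables that label the columns of $\mathsf M$. The chain rule and an integration by parts give

$$\int w\zeta\,(\operatorname{div}\mathbf g)(\Psi)\,d^\ell z=-\sum_{a,b}\int\partial_b\big(w\zeta\,(\mathsf M^{-1})_{ba}\big)\,g_a(\Psi)\,d^\ell z.$$

The right side is bounded by $C\varepsilon^{-2}\|\mathbf g\|_\infty$. For nonsmooth $\mathbf g$ the identity follows by mollification, since $\Psi$ is a submersion on the support of $\zeta$. We have shown that

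$$\langle A^\ell u,u\rangle\le C\big(\varepsilon^\gamma+\varepsilon^{-2}[u]_Q\big).$$

Jensen's inequality for the spectral measure of $A$ gives $\langle Au,u\rangle^\ell\le\langle A^\ell u,u\rangle\langle u,u\rangle^{\ell-1}$. Optimizing over $\varepsilon$, we find

$$\int_0^\delta\|R_tu\|_{L^2(dy)}^2\,dt\le C\,[u]_Q^{\alpha},\qquad\alpha=\frac{\gamma}{\ell(\gamma+2)}.\tag{10}$$

It remains to remove the time integral and the localization. Put $\eta_u(s)=\sup_{0\le t\le s}\|U_tu-u\|_1$, which tends to zero with $s$ by strong continuity of $U_t$. Given a compact $K\subset\Gamma^\circ$, take finitely many smooth $\theta_i\ge0$, supported inside cubes $Q_i$ as above, with $\sum\theta_i\le1$ everywhere and equality on $K$.

For $\chi=\theta_iF_{eq}$ we have $\|R_tu\|_{L^1(dy)}=\|P_{N-1}(\theta_iU_tu)\|_1$. Write $\theta_iu=\theta_i(u-U_tu)+\theta_iU_tu$, average over $0<t<s$, and apply the Cauchy–Schwarz inequality and (10). For $n<N$, $|u|\le1$ and small $s$, this yields

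$$\|P_nu\|_1\le\int_{\Gamma\setminus K}|u|\,d\mu+\eta_u(s)+C\,s^{-1/2}\max_i\,[u]_{Q_i}^{\alpha/2}.\tag{11}$$

The constants $C$ and $\alpha>0$, and the allowed range of $s$, depend on $K$ but not on $u$.

Now let $h$ be bounded and let $t_k$ be any sequence of times. Along a subsequence, $U_{t_k}h$ has a weak-$*$ limit $g$ in $L^\infty$. Put $u_k=U_{t_k}h-g$, and normalize so that $|u_k|\le1$. Then $\eta_{u_k}\le\eta_h+\eta_g$ for all $k$.

Let $\mathbf g_k$ be the convolution of $u_k1_{4Q}$ with the gradient of the fundamental solution of the Laplacian, so that $\operatorname{div}\mathbf g_k=u_k$ inside $4Q$. The kernel is locally integrable, so the $\mathbf g_k$ are equicontinuous and tend to zero pointwise. They therefore tend to zero uniformly on $4Q$, and $[u_k]_Q\to0$.

In (11), let $k\to\infty$, then $s\to0$, and finally let $K$ exhaust $\Gamma^\circ$. We obtain $\|P_nu_k\|_1\to0$. An unbounded $h$ can be approximated by bounded functions, and the resulting error is uniform in $t$ because $P_nU_t$ is a contraction. We have proved the following.

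**Result 1.** *For every $h\in L^1(\mu)$ and every $n<N$, the set $\{P_nU_th:t\in\mathbb R\}$ is relatively compact in $L^1(\mu)$. In particular, whenever $F(t_k)$ converges weakly in $L^1$, the functions $f_1(t_k),\dots,f_{N-1}(t_k)$ converge in norm.*

## 3 Nonequilibrium entropy

Let $D(g)=\int g\ln g\,d\mu$. From now on $h$ is a probability density with $D(h)<\infty$. The entropy of [1] is

$$S(t)=S_{eq}-k_B\sum_{n=1}^N\int f_n\ln\frac{f_n}{f_{eq,n}}\,dx_1\cdots dx_n=S_{eq}-k_B\sum_{n=1}^ND(P_nU_th).\tag{12}$$

The term $n=N$ equals $D(h)$ at all times. By Jensen's inequality, each other term lies between $0$ and $D(h)$. Thus

$$S_{eq}-Nk_BD(h)\le S(t)\le S_{eq}-k_BD(h).\tag{13}$$

In particular, a nonequilibrium ensemble never reaches $S_{eq}$, which is the upper turning point of the oscillator in [1]. We shall see that both bounds in (13) are sharp.

If $g$ is a conditional expectation of $h$, we define the comparison entropy

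$$S_g(t)=S_{eq}-k_BD(h)-k_B\sum_{n<N}D(P_nU_tg).\tag{14}$$

To compare it with $S$, let $\mathcal C$ be the set of probability densities $g$ such that

$$\int(g\ln g-R)_+\,d\mu\le\int(h\ln h-R)_+\,d\mu\qquad\text{for all }R>0.$$

This set is closed in $L^1$ by Fatou's lemma. It is preserved by $U_t$ and, by convexity, by conditional expectations. Split $s\ln s=\min(s\ln s,R)+(s\ln s-R)_+$. The first part is bounded and uniformly continuous. The integral of the second is uniformly small on $\mathcal C$ for large $R$. Hence $D$ is uniformly continuous on $\mathcal C$, and for every $\varepsilon>0$ there is a $C_\varepsilon$ such that

$$|S(t)-S_g(t)|\le\varepsilon+C_\varepsilon\|P_{N-1}U_t(h-g)\|_1\qquad\text{for all }t.\tag{15}$$

On a norm-compact set, weak convergence implies convergence in norm. Applying Result 1 to $h-g$, we conclude:

**Result 2.** *Let $g$ be a conditional expectation of $h$. If $U_t(h-g)\to0$ weakly as $t\to\pm\infty$, then $\|P_nU_t(h-g)\|_1\to0$ for all $n<N$, and $S(t)-S_g(t)\to0$.*

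## 4 Entropic oscillator

Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of the eigenfunctions of $L$, including those with eigenvalue zero. The modulus of an eigenfunction is invariant, so bounded eigenfunctions span the same space. They are closed under products and complex conjugation. Therefore $\Pi$ is a conditional expectation, and it extends to $L^1(\mu)$.

Since $\Pi h$ is an $L^1$ limit of finite sums of eigenfunctions, $t\mapsto U_t\Pi h$ is almost periodic in the sense of Bohr. By the uniform continuity of $D$ on $\mathcal C$, so is $S_{\Pi h}(t)$, and its frequencies lie in the additive group generated by the eigenvalues.

Put $r=h-\Pi h$ and let $\psi$ be bounded. If $h$ is bounded, then $\int\psi\,U_tr\,d\mu$ is the Fourier transform of a measure without atoms. By Wiener's theorem its modulus has time average zero, uniformly in the position of the averaging interval (cf. [4]). By approximation the same holds for every $h\in L^1(\mu)$.

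We now combine this with compactness, as in Ruelle's characterization of quantum scattering states [14]. By Result 1, the set $\{P_{N-1}U_tr\}$ has a finite $\varepsilon/2$-net. If $\psi_i$ are the signs of the elements of the net, then

$$\|P_{N-1}U_tr\|_1\le\varepsilon+\sum_i\left|\int(P_{N-1}\psi_i)\,U_tr\,d\mu\right|.$$

The left side thus has time average zero. With (15), this proves our main result.

**Result 3.** *For every nondegenerate interaction, every $N\ge2$ and every ensemble with $D(h)<\infty$,*

$$\lim_{T\to\infty}\ \sup_{t_0}\ \frac1T\int_{t_0}^{t_0+T}\big|S(t)-S_{\Pi h}(t)\big|\,dt=0.\tag{16}$$

*The function $S_{\Pi h}$ is almost periodic, and its frequencies are integer combinations of eigenvalues of $L$. If $L$ has no nonzero eigenvalue, $S_{\Pi h}$ is constant.*

An almost periodic function whose modulus has mean zero vanishes identically, so no other almost periodic function satisfies (16). In this sense $S_{\Pi h}$ is the entropic oscillator of the universe. We now examine three cases.

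*The periodic universe.* On $\mathbb T^3$, let $\bar h$ be the average of $h$ over simultaneous translations of all the bodies. This is a conditional expectation. Translations and Galilean boosts are generated by $\tau_a=\sum_j\partial/\partial q_j^a$ and $B_a=\sum_jm_j\,\partial/\partial p_j^a$, for $a=1,2,3$. A boost by $\mathbf v$ translates the state at time $t$ by $t\mathbf v$. Hence, for $g\in C_c^1(\Gamma)$,

$$U_t\tau_ag=\frac1t\big(U_tB_ag-B_aU_tg\big).\tag{17}$$

If $h\in C^1_c(\Gamma)$, then $h-\bar h=\sum_a\tau_ag_a$, with

$$g_a(x)=-\int_{[0,1]^3}\int_0^1b_a\,h(\mathbf q_1+s\mathbf b,\dots,\mathbf q_N+s\mathbf b,p)\,ds\,d\mathbf b.$$

By (17), the bounded functions $U_t(h-\bar h)$ satisfy $[U_t(h-\bar h)]_Q=O(1/|t|)$, so they tend weakly to zero. Weak convergence extends to every $h\in L^1(\mu)$ by density, and Result 2 applies.

Suppose in addition that $\phi$ is analytic on the whole torus and $h\in C_c^1(\Gamma)$. Apply (11) to a fixed multiple of $U_t(h-\bar h)$, with $K=\{H\le E\}$ containing the support of $h$. The first term vanishes and the second is $O(s)$. Choose $s=|t|^{-\alpha/3}$. Since $s\ln s$ is Hölder continuous with exponent $1/2$ on bounded intervals, we get

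$$\|P_nU_t(h-\bar h)\|_1=O(|t|^{-\alpha/3}),\qquad S(t)-S_{\bar h}(t)=O(|t|^{-\alpha/6}).\tag{18}$$

Finally, suppose that $\phi$ is degenerate. By (c), the translations preserving it form a closed subgroup containing a line. This subgroup contains a circle with an integer direction $\mathbf e\neq0$, and $\mathbf e\cdot\mathbf p_1$ is conserved. For $h=1+\frac12\cos(2\pi\mathbf e\cdot\mathbf q_1)$ we find, for all $n$,

$$P_nU_th=1+\tfrac12\cos\big(2\pi\mathbf e\cdot(\mathbf q_1-t\mathbf p_1/m_1)\big).$$

This tends to $1$ weakly but not in norm, so Result 1 fails. Moreover $\Pi h=1$, and $S_{\Pi h}-S=(N-1)k_BD(h)>0$ at all times, so (16) fails too. In summary:

**Result 4.** *On the torus, the law (16) holds for all ensembles if and only if there is no direction along which $\phi$ is constant. In that case $S(t)-S_{\bar h}(t)\to0$ as $t\to\pm\infty$ for every ensemble. The rates (18) hold when $\phi$ is analytic everywhere and $h\in C_c^1(\Gamma)$.*

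As an example, take $h=\rho(\mathbf q_1)$, with $\rho$ any nonuniform density of finite entropy. Then $\bar h=1$. The entropy starts at the lower bound in (13) and converges to the upper bound in both directions of time. Thus every nondegenerate interaction on the torus has ensembles whose entropy does not recur, although almost every trajectory does. For identical bodies, the symmetric ensemble $h=N^{-1}\sum_j\rho(\mathbf q_j)$ also has $\bar h=1$, and its entropy likewise tends to its upper bound.

*The scale-invariant universe.* On $\mathbb R^3$, let $W=\phi=|\mathbf q|^\kappa$, with $\kappa$ as in (b). Weak limits for systems with a scaling symmetry go back to [5], and we include a short derivation. The map $\sigma_\lambda(q,p)=(\lambda^2q,\lambda^\kappa p)$ satisfies $\Phi_t\sigma_\lambda=\sigma_\lambda\Phi_{\lambda^{\kappa-2}t}$. Differentiating at $\lambda=1$, with $Y=2q\cdot\partial_q+\kappa p\cdot\partial_p$, gives

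$$U_tXg=\frac{U_tYg-YU_tg}{(\kappa-2)t},\qquad g\in C_c^1(\Gamma).\tag{19}$$

Hence $U_tXg\to0$ weakly. For $\psi\in C_c^1(\Gamma)$, the function $g=\int_0^T(1-s/T)U_s\psi\,ds$ satisfies

$$Xg=\psi-\frac1T\int_0^TU_s\psi\,ds.$$

Let $\Pi_0$ be the conditional expectation on the invariant sets. By the mean ergodic theorem, $h-\Pi_0h$ is an $L^1$ limit of functions $Xg$. Result 2 now gives:

**Result 5.** *In the scale-invariant universe, for every ensemble and every $n<N$, $f_n(t)\to f_{eq,n}P_n\Pi_0h$ in $L^1$ as $t\to\pm\infty$. The entropy converges to the same constant $S_{\Pi_0h}$ in both directions of time.*

*The oscillating universe.* Take softened gravity, $\phi=-(\mathbf q^2+r_0^2)^{-1/2}$ and $c_{jk}=Gm_jm_k$. Add $W=\omega^2\mathbf q^2/2$, the Newtonian form of a negative cosmological constant. With $\mathbf a(t)=\mathbf a_0\cos\omega t$ and $\mathbf a_0\ne0$, the substitution

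$$\Theta_t:(\mathbf q_j,\mathbf p_j)\mapsto\big(\mathbf q_j+\mathbf a(t),\ \mathbf p_j+m_j\dot{\mathbf a}(t)\big)$$

maps solutions to solutions. This is the Kohn mode [15]. So $F(t)=F_{eq}\circ\Theta_t^{-1}$ solves (1).

Let $H_n$ be the Hamiltonian of the first $n$ bodies alone. Then $f_{eq,n}\propto e^{-\beta H_n}Z_n$, where

$$Z_n(\mathbf q_1,\dots,\mathbf q_n)=\Big\langle\exp\Big(-\beta\sum_{j\le n<k}c_{jk}\phi(\mathbf q_j-\mathbf q_k)\Big)\Big\rangle$$

and the average is over the Gibbs state of the other $N-n$ bodies alone. By parity, the equilibrium mean of $H_n\circ\Theta_t-H_n$ is $\frac12\sum_{j\le n}m_j(\dot{\mathbf a}^2+\omega^2\mathbf a^2)$, which does not depend on time. Substitution in (12) gives

$$S(t)=\text{const}+k_B\,\mathcal G(\mathbf a_0\cos\omega t),\qquad\mathcal G(\mathbf a)=\sum_{n<N}\int\ln Z_n(\mathbf q_1+\mathbf a,\dots,\mathbf q_n+\mathbf a)\,d\mu.\tag{20}$$

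The function $\mathcal G$ is even. Because $\phi$ is negative, bounded and vanishes at infinity, $\mathcal G$ is positive and tends to zero at infinity. It is also analytic: for small $|\operatorname{Im}\mathbf a|$, the exponent in $Z_n$ is bounded and holomorphic with uniformly small imaginary part, so $\ln Z_n$ is bounded and holomorphic. Hence $\mathcal G$ is not constant on any segment.

**Result 6.** *For every $N\ge2$ and every amplitude $\mathbf a_0\ne0$, the entropy of this self-gravitating ensemble is the nonconstant function (20), which has period $\pi/\omega$.*

## 5 Conclusions

Interaction with a single unobserved body is enough to keep the reduced distributions compact for all times. This fixes the long-time form of the generalized Gibbs entropy: up to a remainder that vanishes in time average, it is the almost periodic function $S_{\Pi h}$.

An entropy that oscillates forever is therefore possible, but it requires a nonzero eigenvalue of the Liouville operator. Hermiticity is not enough. In our example the period is set by the cosmological constant and is independent of $N$, with no reference to Poincaré cycles. In the scale-invariant universe, by contrast, the entropy produced over any fixed interval tends to zero for every ensemble, so a clock that counts entropy production runs down.

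These results concern ensembles with a density, at fixed $N$. They do not cover hard cores, or unsoftened gravity, for which the Gibbs state in (12) does not exist. The exponent in (18) is not explicit. We have also not determined whether nonzero eigenvalues can occur among the translation-invariant functions on the torus. Results 3 and 4 hold in either case.

## References

1. A. Pérez-Madrid, I. Santamaría-Holek, *Statistical mechanical theory of a closed oscillating universe*, arXiv:0907.1554.
2. A. Pérez-Madrid, *Statistical mechanical theory of an oscillating isolated system. The relaxation to equilibrium*, arXiv:0709.1214.
3. I. C. Percival, J. Math. Phys. **2**, 235 (1961).
4. B. O. Koopman, J. von Neumann, Proc. Natl. Acad. Sci. USA **18**, 255 (1932).
5. V. V. Kozlov, D. V. Treschev, Theor. Math. Phys. **134**, 339 (2003); **136**, 1325 (2003).
6. D. Thomine, *Keplerian shear in ergodic theory*, arXiv:1802.01418.
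7. V. V. Kozlov, D. V. Treschev, Theor. Math. Phys. **151**, 539 (2007).
8. C. O. Barkan, J. Phys. A **57**, 475001 (2024).
9. M. Ding, M. E. Cates, *Statistical and stochastic thermodynamics in classical Hamiltonian systems without a large heat bath*, arXiv:2607.06814.
10. F. Golse, P.-L. Lions, B. Perthame, R. Sentis, J. Funct. Anal. **76**, 110 (1988).
11. N. Cuneo, J.-P. Eckmann, *Controlling general polynomial networks*, arXiv:1301.1235.
12. L. Mertz, V. Nersesyan, M. Rissel, *Controllability and exponential mixing in singular interacting particle systems*, arXiv:2607.08435.
13. M. Christ, A. Nagel, E. M. Stein, S. Wainger, Ann. of Math. **150**, 489 (1999).
14. D. Ruelle, Nuovo Cimento A **61**, 655 (1969).
15. W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
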